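\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\acts}{\curvearrowright}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}

\title{Entropy, cones, and simplicity of Lyapunov exponents}
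\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37H15; Secondary 37A20, 22E46}
\keywords{Lyapunov exponents, invariance principle, relative entropy, Zariski density}

\begin{document}

\begin{abstract}
Bader and Furman showed that a Zariski dense cocycle has simple Lyapunov spectrum
when it is driven by a stationary process whose remote past and remote future are weakly independent.
We give a short proof of this theorem.
By an entropy estimate, a multiple top exponent produces an algebraic cone that can be read
both from the past and from the future. Weak independence excludes such a cone.
\end{abstract}

\maketitle

\section{Introduction}

Products of independent random elements of a simple Lie group have simple Lyapunov spectrum
as soon as their law is integrable and generates a Zariski dense subgroup.
Bader and Furman \cite[Theorem 5.3]{BF} found that independence can be relaxed to a condition
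on null sets, involving only the two ends of the random path.
Their proof goes through boundary theory and methods from superrigidity.
The purpose of this paper is to prove their theorem directly,
together with its version for cocycles and its criterion for a positive exponent (Theorem~\ref{T:main}).
A side assertion in their statement, the ergodicity of a skew-product, needs a hypothesis that is tacit in \cite{BF};
see Remark~\ref{R:main}(2).

The idea is as follows. Let $V=E\oplus W$ be the splitting of a suitable representation
into the top Oseledets space and the sum of the others, and suppose that $\dim E\ge2$.
The space $E$ depends only on the past, and its copy $V/W$ depends only on the future.
As there is a single exponent on $E\cong V/W$, any equivariant family of measures on this projective space
has the same two properties (Theorem~\ref{T:IP}).
A measure determines a non-zero complex cone with few real points (Lemma~\ref{L:cone}).
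Weak independence and Zariski density then yield a cone of this kind which is invariant under the whole group
(Proposition~\ref{P:between}). But a non-zero invariant cone contains the orbit of the highest weight vector,
and so has many real points.

The three statements just mentioned are proved in full.
Besides textbook measure theory and Lie theory, we use the theorems of Oseledets and Kingman,
the approximation of relative entropy by finite partitions,
and the standard facts on algebraic hulls recalled in \S\ref{S:past}.

\subsection*{Notations}

Probability spaces are standard, $\sigma$-algebras are complete, and relations between measurable maps
are meant almost everywhere. Expectation is written $\bbE$, and p.m.p. stands for probability measure preserving.
Let $S$ be an invertible p.m.p. transformation of $Y$, and $A$ a measurable map from $Y$ to a group.
We write $A_n$, $n\in\bbZ$, for the cocycle determined by $A_1=A$ and $A_{n+j}=(A_j\circ S^n)A_n$.
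A measurable map $\psi$ from $Y$ to a space on which the group acts is \emph{$A$-equivariant} if $\psi(Sy)=A(y)\psi(y)$.
The \emph{distortion} of $g\in\GL_k(\bbR)$ is
\[
	\Delta(g)=\log\left(\|g\|\cdot\|g^{-1}\|\right).
\]
It is non-negative and subadditive, and $\Delta(g^{-1})=\Delta(g)$. The space of lines in $\bbR^k$ is $\bbP^{k-1}$.

Throughout, $\Gamma$ is a locally compact second countable group, for instance a countable one.
The group $G$ is a connected, non-compact, center-free, semisimple real Lie group,
with the Zariski topology given by the adjoint representation, and $P<G$ is a minimal parabolic subgroup.

\section{Measures on projective spaces}

This section contains the part of the argument that involves neither $\Gamma$ nor $G$.
We fix an invertible p.m.p. transformation $S$ of $Y$ and a measurable map $A:Y\to\GL_k(\bbR)$.

\subsection*{The invariance principle}

We first recall why equivariant measures exist.

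\begin{lemma}\label{L:exist}
	Let $M\subset\bbP^{k-1}$ be a non-empty closed set preserved by the values of $A$.
	Then there is an $A$-equivariant map $\mu:Y\to\Prob(M)$.
\end{lemma}
\begin{proof}
	The measurable maps $Y\to\Prob(M)$ form a convex weak-* compact subset of the dual of $L^1(Y,C(M))$.
	The transformation $\mu\mapsto A^{-1}(\mu\circ S)$ of this set is affine and continuous, so it has a fixed point.
\end{proof}

The next result is Ledrappier's invariance principle \cite{Led}; see \cite{Led-survey} for its history.
The use of relative entropy in this subject goes back to Furstenberg \cite{Furst} and is the basis of \cite{Led}.
We bound it by counting cubes, as in Ruelle's inequality \cite{Ruelle}.

\begin{theorem}[Ledrappier]\label{T:IP}
	Let $\calF$ be a $\sigma$-algebra on $Y$ such that $\calF_n=S^n\calF$ increases to the full $\sigma$-algebra as $n\to\infty$.
	Assume that $A$ is $\calF$-measurable and that $\bbE\,\Delta(A_n)=o(n)$.
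	Then every $A$-equivariant map $\mu:Y\to\Prob(\bbP^{k-1})$ is $\calF$-measurable.
\end{theorem}
\begin{proof}
	Embed $\bbP^{k-1}$ in the Euclidean space of $k\times k$ matrices by sending a line to the orthogonal projection onto it.
	The distance between $[u]$ and $[v]$ is then $\sqrt2\,|u\wedge v|/(|u||v|)$,
	so every $g\in\GL_k(\bbR)$ is $e^{2\Delta(g)}$-Lipschitz.
	Let $\calQ_r$ be the finite partition of $\bbP^{k-1}$ cut out by the dyadic cubes of side $2^{-r}$.
	For probability measures $\alpha,\beta$ put
	\[
		H_r(\alpha)=-\sum_{Q\in\calQ_r}\alpha(Q)\log\alpha(Q),\qquad
		D_r(\alpha\,\|\,\beta)=\sum_{Q\in\calQ_r}\alpha(Q)\log\frac{\alpha(Q)}{\beta(Q)}.
	\]
	The number $H_r(g\alpha)$ is the $\alpha$-entropy of the partition $g^{-1}\calQ_r$.
	A cell of this partition has diameter at most $k2^{-r}e^{2\Delta(g)}$,
	so it meets at most $(3ke^{2\Delta(g)})^{k^2}$ cells of $\calQ_r$. Hence
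	\begin{equation}\label{e:count}
		H_r(\alpha)-H_r(g\alpha)\le b\,(1+\Delta(g)),
	\end{equation}
	where $b$ depends only on $k$.
	As $r\to\infty$, the non-negative numbers $D_r(\alpha\,\|\,\beta)$ increase to the relative entropy $D(\alpha\,\|\,\beta)$,
	which is $\int\log\frac{d\alpha}{d\beta}\,d\alpha$ if $\alpha\ll\beta$ and $+\infty$ otherwise \cite[Chapter 2]{Pinsker}.
	It satisfies $D(g\alpha\,\|\,g\beta)=D(\alpha\,\|\,\beta)$ and vanishes only for $\alpha=\beta$.

	Consider the measure-valued martingale $\nu_n=\bbE(\mu\mid\calF_n)$.
	For $n,j\ge0$ the map $A_n$ is $\calF_j$-measurable, and therefore
	\begin{equation}\label{e:shift}
		\nu_{n+j}\circ S^n=\bbE(\mu\circ S^n\mid\calF_j)=A_n\nu_j.
	\end{equation}
	Conditioning on $\calF_j$ gives $\bbE[\nu_{j+1}(Q)\log\nu_j(Q)]=\bbE[\nu_j(Q)\log\nu_j(Q)]$, whence
	\[
		\bbE D_r(\nu_{j+1}\,\|\,\nu_j)=\bbE H_r(\nu_j)-\bbE H_r(\nu_{j+1}).
	\]
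	Summing over $j$, and using \eqref{e:shift} and \eqref{e:count}, we get
	\[
		\sum_{j=0}^{n-1}\bbE D_r(\nu_{j+1}\,\|\,\nu_j)=\bbE\left[H_r(\nu_0)-H_r(A_n\nu_0)\right]\le b\,(1+\bbE\,\Delta(A_n)).
	\]
	The bound does not involve $r$, so by monotone convergence it holds with $D$ in place of $D_r$.
	By \eqref{e:shift}, each of the $n$ terms is then equal to
	$\bbE D(A_j\nu_1\,\|\,A_j\nu_0)=\bbE D(\nu_1\,\|\,\nu_0)$.
	Since their sum is $o(n)$, they all vanish.
	Thus $\nu_n=\nu_0$ for every $n\ge 0$, and $\mu=\lim\nu_n=\nu_0$ by martingale convergence.
\end{proof}

\subsection*{From measures to cones}

By a \emph{cone} in a finite dimensional complex vector space we mean the common zero set
of a family of homogeneous polynomials of positive degree.
A cone $C$ is determined by the spaces $I_j(C)$, $j\ge1$, of homogeneous polynomials of degree $j$ that vanish on it.
A family of cones is \emph{measurable} if each $I_j$ is a measurable family of subspaces.

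The following lemma combines two known constructions: Furstenberg's subspaces of maximal mass \cite{Furst},
and the quadratic form known in statistics as Tyler's estimator \cite{Tyler}.

\begin{lemma}\label{L:cone}
	Let $k\ge2$. To each $\mu\in\Prob(\bbP^{k-1})$ one can assign, measurably and $\GL_k(\bbR)$-equivariantly,
	a cone $C(\mu)\ne\{0\}$ in $\bbC^k$ such that $C(\mu)\cap\bbR^k$ is a finite union of proper subspaces.
\end{lemma}
\begin{proof}
	Suppose first that some proper subspace of $\bbR^k$ has positive mass, and let $r$ be the least dimension of such a subspace.
	Distinct $r$-dimensional subspaces meet in null sets, so their masses add up to at most $1$.
	The largest mass is therefore attained, and only by finitely many of them.
	Let $C(\mu)$ be the union of their complexifications.

	Suppose now that all proper subspaces are null. On the positive definite quadratic forms $q$ of determinant $1$ consider
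	\[
		\Phi_\mu(q)=\int\log\frac{q(v)}{|v|^2}\,d\mu([v]).
	\]
	We claim that $\Phi_\mu$ has a unique minimum point.
	By compactness there is $0<\epsilon<1$ such that, for every unit vector $e$,
	the set $\{[v]:|\langle v,e\rangle|\le\epsilon|v|\}$ has mass at most $1/(2k)$.
	Let $t\ge1$ be the largest eigenvalue of $q$, with unit eigenvector $e$.
	The ratio $q(v)/|v|^2$ is at least $\epsilon^2t$ off this set, and at least $t^{1-k}$ everywhere.
	So $\Phi_\mu(q)\ge\frac12\log t+2\log\epsilon$, and a minimum exists.
	Given two distinct forms of determinant $1$, write them in a common basis as $q_1=\sum a_iv_i^2$ and $q_2=\sum b_iv_i^2$.
	Then $q=\sum\sqrt{a_ib_i}\,v_i^2$ has determinant $1$, and $q^2\le q_1q_2$ by Cauchy--Schwarz.
	As the ratios $a_i/b_i$ are not all equal, equality holds only on finitely many proper subspaces.
	Thus $2\Phi_\mu(q)<\Phi_\mu(q_1)+\Phi_\mu(q_2)$, which proves the claim.
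	Let $C(\mu)$ be the set of complex zeros of the minimizing form.
	It is non-zero because $k\ge2$, and its only real point is $0$.

	Equivariance is clear in the first case. In the second it holds because, when $|\det g|=1$,
	the difference $\Phi_{g\mu}(q\circ g^{-1})-\Phi_\mu(q)$ does not depend on $q$.
	Finally, the mass of a subspace $L$ is upper semicontinuous in $(\mu,L)$, and $\Phi_\mu(q)$ is continuous in $(\mu,q)$.
	So the relation between $\mu$ and the selected subspaces, or form, is Borel with finite sections.
	By the Lusin--Novikov theorem these can be listed by Borel functions of $\mu$, and $C(\mu)$ is measurable.
\end{proof}

\section{Past and future}\label{S:past}

In this section we recall the hypothesis of Bader and Furman and derive the consequences of it that we need.

\subsection*{Weak independence}

Let $(X,m,T)$ be an invertible ergodic p.m.p. system and $f:X\to\Gamma$ a measurable map.
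Choose a probability measure $\eta$ on $\Gamma$ equivalent to Haar measure, and let $\wt m$ be the image of $m\times\eta$ under
\[
	X\times\Gamma\to\Gamma^\bbZ,\qquad (x,g)\mapsto\omega=(g_n)_{n\in\bbZ},\qquad g_n=f_n(x)g^{-1}.
\]
The class of $\wt m$ is preserved by the shift of paths and by the action $\gamma\omega=(g_n\gamma^{-1})$ of $\Gamma$.
The shift-invariant events that depend only on $(g_n)_{n\ge0}$ define a quotient $p_+:\Gamma^\bbZ\to B_+$.
Those that depend only on $(g_n)_{n\le0}$ define a quotient $p_-:\Gamma^\bbZ\to B_-$.

\begin{definition}[\cite{BF}]
	The quotients are \emph{weakly independent}, written $B_-\perp B_+$, if the joint law of $(p_-,p_+)$ under $\wt m$
	has the same null sets as the product of its marginals.
\end{definition}

Let $\Gamma\acts(Z,\zeta)$ be an ergodic p.m.p. action and $\rho:\Gamma\times Z\to G$ a Borel cocycle,
so that $\rho(gh,z)=\rho(g,hz)\rho(h,z)$ for all $g,h\in\Gamma$ and a.e. $z$. Put
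\begin{equation}\label{e:skew}
	Y=(X\times Z,\,m\times\zeta),\qquad S(x,z)=(Tx,f(x)z),\qquad F(x,z)=\rho(f(x),z).
\end{equation}
A measurable map $\phi$ from $Z$ to a $G$-space is \emph{$\rho$-equivariant} if $\phi(\gamma z)=\rho(\gamma,z)\phi(z)$
for all $\gamma$ and a.e. $z$.

We say that $f$ \emph{generates} if the maps $x_n=f(T^nx)$, $n\in\bbZ$, generate the $\sigma$-algebra of $X$.
\emph{For the rest of this section we assume that $f$ generates and that $B_-\perp B_+$.}
A path $\omega$ then determines a point $x(\omega)\in X$, through $x_n=g_{n+1}g_n^{-1}$.
The future and the past on $Y$ are the $\sigma$-algebras
\[
	\calF_+=\sigma(z,\ x_n:n\ge0),\qquad \calF_-=\sigma(z,\ x_n:n<0).
\]
For $n\ge0$ we have $S^n\calF_+=\sigma(z,\ x_j:j\ge-n)$ and $S^{-n}\calF_-=\sigma(z,\ x_j:j<n)$,
and both increase to the full $\sigma$-algebra.
Moreover, $F_n$ is $\calF_+$-measurable and $F_{-n}$ is $\calF_-$-measurable.

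Let $M$ be a standard Borel $G$-space and $\psi:Y\to M$ an $F$-equivariant map.
In the spirit of \cite[Observation 5.7]{BF}, we lift it to the space of paths by
\[
	\wh\psi(\omega,z)=\rho(g_0,z)^{-1}\,\psi(x(\omega),g_0z).
\]
This is well defined a.e., because $(\omega,z)\mapsto(x(\omega),g_0z)$ sends $\wt m\times\zeta$ to $m\times\zeta$.
The identity $\rho(g_0,z)=\rho(g_0\gamma^{-1},\gamma z)\rho(\gamma,z)$ gives
\begin{equation}\label{e:Gamma}
	\wh\psi(\gamma\omega,\gamma z)=\rho(\gamma,z)\,\wh\psi(\omega,z)\qquad(\gamma\in\Gamma).
\end{equation}
Weak independence will be used only through the following lemma.

\begin{lemma}\label{L:decouple}
	Let $\psi_\pm:Y\to M$ be $F$-equivariant and $\calF_\pm$-measurable,
	and let $R\subset M\times M$ be a $G$-invariant Borel set with $(\psi_-,\psi_+)\in R$. Then
	\[
		\bigl(\wh\psi_-(\omega,z),\ \wh\psi_+(\omega',z)\bigr)\in R
		\qquad\text{for $\wt m\times\wt m\times\zeta$-a.e. }(\omega,\omega',z).
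	\]
\end{lemma}
\begin{proof}
	Shifting $\omega$ replaces $y=(x(\omega),g_0z)$ by $Sy$, and $\rho(g_0,z)$ by $\rho(g_1,z)=F(y)\rho(g_0,z)$.
	Hence it does not change $\wh\psi_\pm(\omega,z)$.
	Also, $\wh\psi_\pm$ depends only on $z$ and the $g_n$ with $\pm n\ge0$.
	So for a.e. $z$ the map $\wh\psi_\pm(\cdot,z)$ factors through $B_\pm$.
	The resulting map $B_-\times B_+\to M\times M$ takes values in $R$ almost surely for the joint law,
	and therefore also for the product of the marginals.
\end{proof}

\begin{corollary}\label{C:both}
	\begin{itemize}
		\item[{\rm (i)}] If an $F$-equivariant map $\psi:Y\to M$ is measurable for both $\calF_-$ and $\calF_+$,
		then $\psi(x,z)=\phi(z)$ for a $\rho$-equivariant map $\phi:Z\to M$.
		\item[{\rm (ii)}] The transformation $S$ is ergodic.
	\end{itemize}
\end{corollary}
\begin{proof}
	(i) Taking $R$ to be the diagonal, we find that $\wh\psi(\omega,z)=\phi(z)$ for some $\phi$.
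	It is $\rho$-equivariant by \eqref{e:Gamma}, and so $\psi(x(\omega),g_0z)=\rho(g_0,z)\phi(z)=\phi(g_0z)$.

	(ii) Let $h\in L^2(Y)$ be $S$-invariant. The distance from $h$ to $L^2(S^n\calF_+)$ is independent of $n$ and tends to $0$.
	So $h$ is $\calF_+$-measurable, and likewise $\calF_-$-measurable.
	By (i), for the trivial $G$-action, $h$ is a $\Gamma$-invariant function on $Z$. Hence it is constant.
\end{proof}

\subsection*{Zariski dense cocycles}

The \emph{algebraic hull} of $\rho$ is the smallest algebraic subgroup $H<G$, up to conjugacy,
such that $\rho$ is cohomologous to an $H$-valued cocycle \cite[\S9.2]{Zimmer}.
The cocycle is \emph{Zariski dense} if $H=G$.
When $Z$ is a point, $\rho$ is a representation and $H$ is the Zariski closure of its image.
We need the following standard facts \cite[\S\S3.1, 3.2 and Lemma 5.2.11]{Zimmer}.
\begin{itemize}
	\item[$(*)$] Let $M$ be either the set of subspaces of an algebraic representation of $G$, or $\Prob(G/P)$.
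	The $G$-orbits in $M$ are locally closed and the stabilizers are algebraic; for $\Prob(G/P)$ the stabilizers are also amenable.
	Consequently a $\rho$-equivariant map $Z\to M$ takes values in a single orbit,
	and $\rho$ is cohomologous to a cocycle into the stabilizer of a point of that orbit.
\end{itemize}

\begin{proposition}\label{P:between}
	Let $\rho$ be Zariski dense and $V$ a real algebraic representation of $G$.
	Let $C_-(y)\subset C_+(y)$ be $F$-equivariant families of cones in $V_\bbC$, with $C_\pm$ measurable for $\calF_\pm$.
	Then there is a $G$-invariant cone $C$ such that
	\[
		C_-(y)\subset C\subset C_+(y)\qquad\text{for a.e. }y\in Y.
	\]
\end{proposition}
\begin{proof}
	Fix $j\ge1$ and put $U_\pm=I_j(C_\pm)$, so that $U_+\subset U_-$.
	Let $L_j(z)$ be the smallest subspace containing $\wh U_+(\omega,z)$ for a.e. $\omega$.
	It is the range of the $\wt m$-average of the orthogonal projections onto these spaces, so it is measurable in $z$.
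	Lemma~\ref{L:decouple}, applied to the inclusion relation, gives
	\[
		\wh U_+(\omega,z)\subset L_j(z)\subset\wh U_-(\omega,z).
	\]
	The map $L_j$ is $\rho$-equivariant, by \eqref{e:Gamma} and the $\Gamma$-invariance of the class of $\wt m$.
	By $(*)$ and Zariski density, it is a constant $G$-invariant subspace.
	Therefore $I_j(C_+)\subset L_j\subset I_j(C_-)$ a.e. on $Y$.
	Let $C$ be the common zero set of all the $L_j$.
\end{proof}

\section{Lyapunov exponents}

We keep the notation \eqref{e:skew}, but no longer assume that $f$ generates.
Write $G=K\exp(\mathfrak a_+)K$, where $\mathfrak a_+$ is a closed Weyl chamber in a Cartan subspace
$\mathfrak a\subset\mathfrak g=\operatorname{Lie}(G)$, and let $\kappa:G\to\mathfrak a_+$ be the Cartan projection.
If $F$ is \emph{integrable}, meaning that $\bbE\log\|\Ad F\|<\infty$, then the \emph{Lyapunov spectrum}
\[
	\Lambda=\lim_{n\to\infty}\frac1n\,\kappa(F_n(y))\in\mathfrak a_+
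\]
exists a.e. and is $S$-invariant \cite{Oseledets}.
It is \emph{simple} if it lies in the interior of $\mathfrak a_+$, and \emph{non-degenerate} if it is not $0$.
In a linear representation of $G$, the Lyapunov exponents of $F$ are the eigenvalues of $\Lambda$, counted with multiplicity.

For independent products, non-degeneracy is due to Furstenberg \cite{Furst},
and simplicity to Guivarc'h--Raugi \cite{GR} and Gol'dsheid--Margulis \cite{GM}.
The theorem below is stated in \cite{BF} with an outline of a proof.
A detailed treatment for representations into semisimple groups is given in \cite{BF2},
and the method is carried over to groupoids in \cite{groupoids}.
That method first shows that $(B_-,B_+)$ is a boundary pair, by way of relative isometric ergodicity.
It then constructs transverse boundary maps to $G/P$ from universal algebraic quotients of ergodic actions,
and proves that their conditional laws vanish on proper subvarieties.
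Finally it turns contraction of these laws into linear growth, using an induced system and a recurrence lemma.
None of these steps is needed here.

Our argument draws on other sources.
The invariance principle is applied in both directions of time in \cite{BGV,AV},
and to individual Oseledets spaces in, for example, \cite[Appendix B]{BEFRH}.
Conformal structures on $E$ and $V/W$, depending on the past and on the future respectively,
were obtained for cocycles over random walks by Eskin and Matheus \cite{EM}, following \cite{GR,GM}.
The idea of setting the algebraic nature of conformality against Zariski density comes from \cite{GM}.
Lessa \cite{Lessa} relates relative entropy to simplicity for independent products.

\subsection*{The simplicity theorem}

\begin{theorem}[Bader--Furman]\label{T:main}
	Let $(X,m,T)$ be an invertible ergodic p.m.p. system and $f:X\to\Gamma$ a measurable map with $B_-\perp B_+$.
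	Let $\Gamma\acts(Z,\zeta)$ be an ergodic p.m.p. action and $\rho:\Gamma\times Z\to G$ a cocycle
	such that $F(x,z)=\rho(f(x),z)$ is integrable. Then $\Lambda$ is a.e. constant, and the following hold.
	\begin{itemize}
		\item[{\rm (i)}] If $\rho$ is Zariski dense, then $\Lambda$ is simple.
		\item[{\rm (ii)}] If the algebraic hull of $\rho$ is non-amenable, then $\Lambda$ is non-degenerate.
		\item[{\rm (iii)}] If $f$ generates, then the skew-product $S$ is ergodic.
	\end{itemize}
\end{theorem}

\begin{remarks}\label{R:main}
	\begin{itemize}
		\item[(1)] The statements about a representation $\rho:\Gamma\to G$ are the case where $Z$ is a point.
		In \cite{BF} the group $\Gamma$ is countable and $G$ is simple.
		\item[(2)] Ergodicity is asserted in \cite{BF} without the assumption that $f$ generates.
		The assumption is used there implicitly, when maps on $X$ are regarded as maps on the space of paths, and it cannot be dropped.
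		Indeed, let $\Gamma<\PSL_2(\bbR)$ be a free lattice, acting on $Z=\bbZ/2\bbZ$ through a surjective homomorphism,
		and let $\rho(\gamma,z)=\gamma$.
		Let $(X_0,f)$ be an integrable i.i.d. process whose law has full support in $\Gamma$, so that $B_-\perp B_+$.
		The skew-product $X=X_0\times Z$ is ergodic by (iii), and $(X,f)$ has the same space of paths as $(X_0,f)$.
		Yet $z_1-z_2$ is a non-constant invariant function on $X\times Z=X_0\times Z\times Z$.
		The assertions about $\Lambda$ need no such assumption.
	\end{itemize}
\end{remarks}

\subsection*{Proof of the theorem}

Part (iii) is Corollary~\ref{C:both}(ii).
The measure $\wt m$ and the maps $F_n$ depend only on the factor of $X$ generated by the $f\circ T^n$.
Passing to this factor, we may assume that $f$ generates. Then $S$ is ergodic and $\Lambda$ is constant.

\medskip\noindent\emph{Step 1: a representation.}
Let $\mathfrak n$ be the sum of the positive root spaces, $d=\dim\mathfrak n$,
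and let $v_0$ span the line $\bigwedge^d\mathfrak n\subset\bigwedge^d\mathfrak g$.
The stabilizer of this line is the normalizer of $\mathfrak n$, so $G[v_0]\cong G/P$. Let $V$ be the span of $Gv_0$.

For any $a\in\mathfrak a_+$ the vector $v_0$ is an eigenvector for the largest eigenvalue $\chi(a)$ of $a$ on $\bigwedge^d\mathfrak g$.
Fix $a$ in the interior of $\mathfrak a_+$. Then this eigenvalue is simple, so
\[
	\Pi=\lim_{t\to\infty}e^{-t\chi(a)}\exp(ta)
\]
is a projection onto $\bbR v_0$. Simplicity of the eigenvalue also shows that, in a decomposition of $\bigwedge^d\mathfrak g$
into irreducible summands, $v_0$ lies in one summand. Thus $V$ is irreducible.

From now on $F$ acts on $V$. Let $\lambda=\chi(\Lambda)$ be its top exponent, and $k$ the multiplicity of $\lambda$.
Both (i) and (ii) concern the case where $\Lambda$ lies on a wall of $\mathfrak a_+$, so assume that it does.
An element $s\in K$ representing the reflection in that wall fixes $\Lambda$ and does not normalize $\mathfrak n$.
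Hence $v_0$ and $sv_0$ are independent eigenvectors of $\Lambda$ with eigenvalue $\lambda$, and $k\ge2$.

\medskip\noindent\emph{Step 2: the top space, seen from the past and from the future.}
By the theorem of Oseledets \cite{Oseledets}, there is an $F$-equivariant splitting $V=E(y)\oplus W(y)$, where
\begin{align*}
	E(y)&=\Bigl\{v:\ \limsup_{n\to\infty}\tfrac1n\log|F_{-n}(y)v|\le-\lambda\Bigr\},\\
	W(y)&=\Bigl\{v:\ \limsup_{n\to\infty}\tfrac1n\log|F_n(y)v|<\lambda\Bigr\}.
\end{align*}
Here $\dim E=k$, and $\frac1n\log|F_n(y)v|\to\lambda$ uniformly over the unit vectors $v\in E(y)$.
The formulas show that $E$ is $\calF_-$-measurable and $W$ is $\calF_+$-measurable.
Choose orthonormal bases of $E$ and of $W^\perp$ as Borel functions of these spaces.
They give an $\calF_-$-measurable isometry $u(y):\bbR^k\to E(y)$,
and an $\calF_+$-measurable map $\pi(y):V\to\bbR^k$ which has kernel $W(y)$ and is isometric on $W(y)^\perp$.
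Define $A^-,A^+,c:Y\to\GL_k(\bbR)$ by
\begin{equation}\label{e:blocks}
	Fu=(u\circ S)A^-,\qquad (\pi\circ S)F=A^+\pi,\qquad c=\pi u.
\end{equation}
Then $A^-_{-1}$ is $\calF_-$-measurable, $A^+$ is $\calF_+$-measurable, and $A^+_n=(c\circ S^n)A_n^-c^{-1}$.

The uniform growth on $E$ gives $\Delta(A^-_n)/n\to0$ a.e.
Since $\Delta(A_n^+)\le\Delta(c\circ S^n)+\Delta(A_n^-)+\Delta(c)$, we also have $\Delta(A_n^+)/n\to0$ in measure.
As $\Delta(A^\pm)\le\Delta(F)$ is integrable, Kingman's subadditive ergodic theorem says that both sequences converge in $L^1$. Thus
\[
	\bbE\,\Delta(A^-_{-n})=\bbE\,\Delta(A^-_n)=o(n),\qquad \bbE\,\Delta(A_n^+)=o(n).
\]
So Theorem~\ref{T:IP} applies to $(S^{-1},\calF_-,A^-_{-1})$ and to $(S,\calF_+,A^+)$.
If $\mu:Y\to\Prob(\bbP^{k-1})$ is $A^-$-equivariant, then $c\mu$ is $A^+$-equivariant, and we conclude that
\begin{equation}\label{e:twosided}
	\mu\ \text{ is $\calF_-$-measurable}\qquad\text{and}\qquad c\mu\ \text{ is $\calF_+$-measurable}.
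\end{equation}

\medskip\noindent\emph{Step 3: simplicity.}
Suppose that $\rho$ is Zariski dense. Take an $A^-$-equivariant $\mu$ from Lemma~\ref{L:exist}.
Since $k\ge2$, Lemma~\ref{L:cone} allows us to define cones in $V_\bbC$ by
\[
	C_-=u\,C(\mu),\qquad C_+=\pi^{-1}C(c\mu),
\]
with $u$ and $\pi$ extended $\bbC$-linearly.
They are $F$-equivariant by \eqref{e:blocks}, and $C_\pm$ is $\calF_\pm$-measurable by \eqref{e:twosided}.
Moreover $C_-\subset C_+$, because $\pi C_-=c\,C(\mu)=C(c\mu)$.
Proposition~\ref{P:between} gives a $G$-invariant cone $C$ between them.
As $C\supset C_-(y)$, it contains a vector $w\ne0$.
As $C\subset C_+(y)$, its real part $C\cap V$ lies in a finite union of hyperplanes $\ker\ell_i$ of $V$.

The $G$-orbit of any non-zero vector of $V$ spans $V$.
Applying this to the real or the imaginary part of $w$, we find $g\in G$ with $\Pi gw\ne0$.
The cone $C$ is closed and invariant under $G$ and under complex scalars.
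So it contains $\Pi gw$, hence $v_0$, hence $Gv_0$.
It follows that the product of the analytic functions $h\mapsto\ell_i(hv_0)$ vanishes on $G$.
Since $G$ is connected, one of them vanishes identically. This is impossible, as $Gv_0$ spans $V$.
Thus for Zariski dense $\rho$ the spectrum lies on no wall, which proves (i).

\medskip\noindent\emph{Step 4: non-degeneracy.}
Now let $\rho$ be arbitrary and suppose that $\Lambda=0$.
Then $E=V$ and $W=0$, so we may identify $V$ with $\bbR^k$ and take $u$, $\pi$ and $c$ to be the identity.
Lemma~\ref{L:exist}, applied to the compact orbit $G[v_0]$, gives an $F$-equivariant map $\mu:Y\to\Prob(G/P)$.
By \eqref{e:twosided} it is measurable for both $\calF_-$ and $\calF_+$.
By Corollary~\ref{C:both}(i) it comes from a $\rho$-equivariant map $Z\to\Prob(G/P)$.
By $(*)$ the algebraic hull of $\rho$ is amenable. This proves (ii). \qed

\end{document}
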